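\documentclass[letterpaper,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\Db}{\operatorname{D}^{b}}\nc{\Dsg}{\operatorname{D}_{sg}}
\nc{\Hom}{\operatorname{Hom}}\nc{\End}{\operatorname{End}}
\nc{\Ext}{\operatorname{Ext}}\nc{\sExt}{\widehat{\operatorname{Ext}}{}}
\nc{\Tor}{\operatorname{Tor}}\nc{\Cone}{\operatorname{Cone}}
\nc{\Spec}{\operatorname{Spec}}\nc{\Sing}{\operatorname{Sing}}
\nc{\Supp}{\operatorname{Supp}}\nc{\GL}{\operatorname{GL}}
\nc{\cA}{\mathcal A}\nc{\cD}{\mathcal D}\nc{\cE}{\mathcal E}
\nc{\cH}{\mathcal H}\nc{\cN}{\mathcal N}\nc{\cO}{\mathcal O}
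\nc{\cP}{\mathcal P}\nc{\cS}{\mathcal S}\nc{\cW}{\mathcal W}
\nc{\cZ}{\mathcal Z}\nc{\PP}{\mathbb P}
\nc{\fl}{\mathfrak l}\nc{\fn}{\mathfrak n}

\title{Varieties Whose Derived Category Is a Singularity Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The derived category of an affine, Fano or canonically polarized variety is shown to be an equivariant singularity category exactly when the variety is a local complete intersection. If an exceptional collection may be added, the projective varieties that occur are exactly the Gorenstein ones.
\end{abstract}

\maketitle

Let $k$ be an algebraically closed field of characteristic $0$, and let a linear algebraic group $G$ act on a $k$-scheme $Z$. The equivariant singularity category $\Dsg^G(Z)$ is obtained from the bounded derived category of equivariant coherent sheaves by setting the perfect complexes to zero. We always assume that closed orbits have reductive stabilizers, which is no restriction if $G$ is a torus. Isik \cite[Theorem 3.6]{Is} proved that if $Y$ is cut out of a smooth variety by a regular section of a vector bundle, then
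\begin{equation}\tag{$\ast$}\label{star}
\Db(Y)\cong \Dsg^G(Z),
\end{equation}
where $G=k^\times$ and $Z$ is a hypersurface in the dual bundle.

Our main result, Theorem \ref{main}, dispenses with the presentation of $Y$ as a zero scheme. It also supplies a converse, in which nothing is assumed about the singularities of $Z$ or the form of the equivalence.
\begin{enumerate}
\item Every local complete intersection variety $Y$ with enough locally free sheaves admits an equivalence \eqref{star} with $Z$ a hypersurface. If $Y$ is quasi-projective, one can take $G=k^\times$.
\item If a variety $Y$ admits an equivalence \eqref{star} for some $G$ and $Z$, then $Y$ is Gorenstein. Moreover, every point at which $Y$ is not a complete intersection lies on a complete curve on which $\omega_Y$ has degree $0$.
\end{enumerate}
So if $Y$ is affine, or projective with ample or anti-ample canonical class, then \eqref{star} is possible if and only if $Y$ is a local complete intersection. For instance, it is impossible for the affine cone over $\operatorname{Gr}(2,5)$. The proof also shows that the dilation action in Isik's theorem is forced: in any equivalence \eqref{star}, the stabilizer of a singular closed orbit has identity component $k^\times$.

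The exception in (2) is needed, since every Gorenstein singularity, multiplied by a line, appears on a variety satisfying \eqref{star} (Remark \ref{all}). We give two further characterizations that involve no condition on curves. First, a projective variety $Y$ of dimension $n\geq1$ is Gorenstein if and only if there is a decomposition
\[
\Dsg^G(Z)=\langle \cE,\Db(Y)\rangle
\]
with $\cE$ admissible and generated by an exceptional collection. One can then take $G=k^\times$ and $\cE\cong\Db(\PP^n)$ (Theorem \ref{gorthm}). Second, a quasi-projective variety satisfies \eqref{star} for a cone $Z$ with its dilation action if and only if it is a local complete intersection or is derived equivalent to the projectivization of a Calabi--Yau cone over a smooth variety (Theorem \ref{conethm}).

Several earlier works are close to ours. Isik's equivalence was found independently by Shipman \cite{Sh}. It was extended to group actions in \cite{FK} and to gauged Landau--Ginzburg models by Hirano \cite{Hi}. All of these start from a section of a vector bundle. Equivalences \eqref{star} also arise from Orlov's theorem on graded Gorenstein rings \cite{Or}, which was extended to more general base rings by Burke and Stevenson \cite{BuS} and to dg algebras by Brown and Sridhar \cite{BrS}. Section \ref{cones} combines Orlov's argument with the embedding of Gorenstein covers due to Casnati and Ekedahl \cite{CE}. The use of the Artin--Rees lemma to control obstructions in section \ref{lci} is in the spirit of Elkik \cite{El}.

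As for the converse, Lemma \ref{local}(b) is an equivariant counterpart of a Gorenstein criterion of Avramov and Veliche \cite{AV}. Comparing Serre functors is an idea of Bondal and Orlov \cite{BO}, which Kalck \cite{Ka} applied to ungraded singularity categories. Detecting complete intersections by the growth of Ext goes back to Gulliksen. Lank \cite{La} recently used it to show that the complete intersection property is shared by Fourier--Mukai partners.

\subsection*{Summary}
In section \ref{setup} we attach an object $K_V$ of $\Dsg^G(Z)$ to each closed orbit and each representation $V$ of its stabilizer, and compute the morphisms to and from it. In section \ref{lci} we deform a local complete intersection so that the total space becomes smooth, which proves (1). Section \ref{cones} constructs the cones needed for Gorenstein varieties.

The converse occupies section \ref{converse}. Under an equivalence \eqref{star}, the $K_V$ become perfect complexes on $Y$ with proper supports and finite injective dimension. Their supports cover $Y$, so $Y$ is Gorenstein. As $V$ varies, these complexes move off to very positive or very negative degrees. A Hartogs type lemma shows that this can only happen for a one-dimensional stabilizer. Serre duality then bounds the size of the $K_V$, which forces first $Z$ and then $Y$ to be a complete intersection at the relevant points.

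\section{Equivariant Singularity Categories}\label{setup}

Schemes are separated and of finite type over $k$, varieties are integral, and points are closed. Reductive groups may be disconnected. Equivalences are exact and $k$-linear, and operations on complexes are derived. We abbreviate ``local complete intersection'' to lci. We write $\Hom^i(M,N)=\Hom(M,N[i])$, $\Hom^*=\bigoplus_i\Hom^i$ and $M^\vee=R\cH om(M,\cO)$. In a semiorthogonal decomposition there are no morphisms from right to left.

\begin{definition}
An action of a linear algebraic group $G$ on a scheme $Z$ is \emph{locally reductive} if all closed orbits have reductive stabilizers. We put $\cZ=[Z/G]$ and $\Dsg^G(Z)=\Db(\cZ)/\operatorname{Perf}(\cZ)$. For an object $N$ of this category, $\Sing N\subset Z$ is the closed invariant set where $N$ is not perfect.
\end{definition}

Fix a locally reductive action. Every nonempty closed invariant subset of $Z$ contains a closed orbit; this applies to $\Sing N$ whenever $N\ne0$. In characteristic $0$, the functor $R\Gamma(\cZ,-)$ has finite cohomological dimension and commutes with colimits. Since $\cZ$ has affine diagonal and reductive stabilizers at closed points, its quasi-coherent derived category is compactly generated by perfect complexes \cite[\S5.1]{AHR}. For $M,N\in\Db(\cZ)$ put
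\[
\cH(M,N)=\Cone\big(M^\vee\otimes N\to R\cH om(M,N)\big).
\]
This vanishes if $M$ or $N$ is perfect, so it is functorial on $\Dsg^G(Z)$.

\begin{lemma}\label{homs}
In $\Dsg^G(Z)$ we have $\Hom^i(M,N)=\mathrm H^i(\cZ,\cH(M,N))$. If affine open sets $\Spec B_\alpha\subset Z$ cover $\Sing N$, then the kernel of
\[
\Hom^*(N,N)\to\prod_\alpha\Hom^*_{\Dsg(B_\alpha)}(N,N)
\]
is a nilpotent ideal.
\end{lemma}
\begin{proof}
At the dg level, the morphism complex in the quotient is the filtered colimit of $R\Hom(M,\Cone(P\to N))$ over all perfect complexes $P$ mapping to $N$ \cite{Dr}. The colimit of these $P$ is $N$ by compact generation, and $R\Hom(M,P)=R\Gamma(M^\vee\otimes P)$. This proves the formula.

The same formula holds on each $\Spec B_\alpha$. So an element of the kernel acts by zero on the cohomology sheaves of $\cH(N,N)$. It therefore raises the filtration given by the hypercohomology spectral sequence. The length of this filtration is bounded in terms of the cohomological dimension of $\cZ$.
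\end{proof}

Let $z\in Z$ have closed orbit and stabilizer $H$, and let $\iota:BH\to\cZ$ be the corresponding closed immersion. By \cite[Theorem 1.1]{AHR} there is an \'etale map $[\Spec B/H]\to\cZ$ under which the preimage of $BH$ is given by a single reduced fixed point. Let $A$ be the local ring of $B$ at this point. Then $H$ acts on $A$, and $A$ is regular, Gorenstein or a complete intersection exactly when $Z$ is so at $z$. We write $\sExt^i$ for $\Hom^i$ in $\Dsg(A)$, and omit pullback to $A$ from the notation.

For a finite-dimensional representation $V$ of $H$, let $K_V=\iota_*V$. The object $K=K_k$ pulls back to the residue field of $A$. By adjunction and the projection formula,
\begin{align*}
\cH(K_V,N)&=\iota_*(V^*\otimes C(N)), & C(N)&=\Cone(\iota^!\cO\otimes\iota^*N\to\iota^!N),\\
\cH(N,K_V)&=\iota_*(V\otimes C'(N)), & C'(N)&=\Cone(\iota^*(N^\vee)\to(\iota^*N)^*).
\end{align*}
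The cohomology groups of $C(N)$ and $C'(N)$ are $\sExt^i(k,N)$ and $\sExt^i(N,k)$, which are thus representations of $H$. As $H$ is reductive, pullback to $A$ gives isomorphisms
\begin{equation}\label{mult}
\begin{aligned}
\Hom^i(K_V,N)&=(V^*\otimes\sExt^i(k,N))^H,\\
\Hom^i(N,K_V)&=(V\otimes\sExt^i(N,k))^H.
\end{aligned}
\end{equation}

\begin{lemma}\label{local}
\begin{enumerate}
\item[(a)] For every endomorphism $\phi$ of $N$ in $\Dsg^G(Z)$, the $k[\phi]$-module $\Hom^i(K_V,N)$ is torsion.
\item[(b)] If $\Hom^i(K_V,N)$ is finite-dimensional for all $i$, $V$ and $N$, then $A$ is Gorenstein.
\item[(c)] Suppose that $A$ is Gorenstein, and let $N\in\Db(A)$. The spaces $\sExt^i(k,N)$ and $\sExt^i(N,k)$ are finite-dimensional, and agree with the ordinary Ext groups for $i\gg0$. If $N$ is not perfect, they are nonzero for $|i|\gg0$.
\item[(d)] Suppose that $A$ is Gorenstein of dimension $d$, and define a character $\chi$ of $H$ by $\iota^!\cO=\chi^{-1}[-d]$. Then, naturally in $N\in\Dsg^G(Z)$,
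\[
\Hom(K_V,N)^*\cong\Hom(N,K_{V\otimes\chi}[d-1]).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may take $i=0$. Morphism spaces in $\Dsg(A)$ are colimits of stable morphism spaces between high syzygies \cite{KV}. Thus $\phi$ is represented by an endomorphism of $\Omega^mN$ for $m\gg0$, and
\[
\sExt^0(k,N)=\varinjlim\,\underline{\Hom}_A(\Omega^mk,\Omega^mN)
\]
as $k[\phi]$-modules. Each term is a finite $A$-module killed by the maximal ideal, hence is finite-dimensional. Now use \eqref{mult}.

(b) Let $D$ be an equivariant dualizing complex on $Z$, shifted so that $\lambda=\iota^!D$ is a character in degree $0$. From $\cO=R\cH om(D,D)$ we get $\iota^!\cO=(\iota^*D)^*\otimes\lambda$. The formula for $C(D)$ then shows that $\Hom^{-1}(K_\lambda,D)$ is the kernel of a linear form on
\[
\bigoplus_j\End_H\big(\Tor^A_j(k,D)\big).
\]
So only finitely many of these Tor groups are nonzero. Hence $\iota^!\cO$ is bounded, which means that $A$ is Gorenstein.

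(c), (d) These are forms of Auslander duality. Near the orbit, $N^\vee$ is bounded and $N=N^{\vee\vee}$, so $\iota^!N=(\iota^*(N^\vee))^*\otimes\iota^!\cO$. Therefore
\[
C(N)=\iota^!\cO\otimes\Cone\big(\iota^*N\to(\iota^*(N^\vee))^*\big).
\]
All these complexes have finite-dimensional cohomology in each degree. The displayed map and the map defining $C'(N)$ are the two adjoints of the evaluation pairing, so they are dual to each other. Thus $C(N)^*\cong\chi\otimes C'(N)[d-1]$, naturally in $N$, which gives (d).

The same computation, without the action, applies to any $N\in\Db(A)$. We have $\sExt^i(N,k)=\Ext^i_A(N,k)$ for $i\gg0$, and $\sExt^i(N,k)=\Tor^A_{-i-1}(N^\vee,k)$ for $i\ll0$. If $N$ is not perfect, then $N$ and $N^\vee$ have infinite minimal resolutions. This gives (c).
\end{proof}

We will use the following facts about the homotopy Lie algebra; see \cite[\S7.3 and \S10.2]{Av} and \cite{Ha}.

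\begin{theorem}\label{lie}
Let $R$ be a noetherian local ring with residue field $k$. Then $\Ext_R^*(k,k)$ is the enveloping algebra of a canonical graded Lie superalgebra $\pi^*(R)$ with finite-dimensional pieces. Let $\fl(R)$ be its even part. Then $\fl(R)\neq0$ if and only if $R$ is singular, and $\dim\fl(R)<\infty$ if and only if $R$ is a complete intersection.
\end{theorem}

By the Poincar\'e--Birkhoff--Witt theorem, $U(\fl(R))$ is a domain, and $\Ext^*_R(k,k)$ is free over it on either side.

\section{Local Complete Intersections}\label{lci}

The equivariant form of Isik's theorem reads as follows.

\begin{theorem}[{\cite{Is}, \cite{Sh}, \cite[\S3]{FK}}]\label{isik}
Let a reductive group $H$ act on a smooth quasi-projective variety $X$. Let $s$ be an invariant regular section of an equivariant vector bundle $E\neq0$, with zero scheme $U$. Let $Z\subset E^\vee$ be the hypersurface defined by pairing with $s$. Then $\Db([U/H])\cong\Dsg^{H\times k^\times}(Z)$.
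\end{theorem}

We now construct the data to which it will be applied.

\begin{proposition}\label{deform}
Let a reductive group $H$ act on an affine scheme $\Spec R$, and let $U\subset\Spec R$ be an invariant open subscheme which is lci. There are an affine $H$-scheme $\Spec B$, a representation $V$ and an equivariant map $s:\Spec B\to V$ with $s^{-1}(0)=\Spec R$, such that $s$ is flat and $\Spec B$ is smooth at all points of $U$.
\end{proposition}
\begin{proof}
Write $R=S/I$, where $S$ is a polynomial ring with a linear action of $H$. Choose an equivariant exact sequence
\[
F_2\xrightarrow{r_0}F_1\xrightarrow{f_0}S\to R\to0
\]
with $F_1,F_2$ finite free. Let $J\supset I$ be the ideal of $\Spec R\setminus U$. Put $M=\Hom(F_1,S)\oplus\Hom(F_2,F_1)$ and $M'=\Hom(F_2,S)$, and define
\[
L:M\to M',\qquad L(\alpha,\beta)=\alpha r_0+f_0\beta .
\]
Sending $(\alpha,\beta)$ to $\alpha$ modulo $I$ gives a surjection $\ker L\to\Hom_S(I,R)$.

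Let $T\subset M'$ be the preimage of the $J$-power torsion of $\operatorname{coker}L$, and choose $c_1$ with $J^{c_1}T\subset L(M)$. By the Artin--Rees lemma there is $c_2$ with $T\cap J^pM'\subset J^{p-c_2}T$ for $p\geq c_2$. For $c=c_1+c_2$ we obtain
\begin{equation}\label{AR}
T\cap J^{2c}M'\subset L(J^cM).
\end{equation}
Let $V$ be a finite-dimensional subrepresentation generating the $S$-module $J^c\ker L$. Let $k[V]=\bigoplus k[V]_m$ be its ring of functions, and $\fn$ the ideal of the origin.

We construct elements $(f_m,r_m)\in(J^cM\otimes k[V]_m)^H$ for $m\geq1$ such that
\begin{equation}\label{series}
\Big(\sum_{m\geq0} f_m\Big)\Big(\sum_{m\geq0} r_m\Big)=0.
\end{equation}
Let $(f_1,r_1)$ correspond to the inclusion of $V$ in $J^c\ker L$. For $m\geq2$ we must solve $L(f_m,r_m)=-o_m$, where
\[
o_m=\sum_{0<i<m}f_ir_{m-i}\in(J^{2c}M'\otimes k[V]_m)^H .
\]

First we solve this equation after localizing at a prime $\mathfrak p\not\supset J$. If $\mathfrak p\not\supset I$, then $f_0$ is onto, and so is $L$. Otherwise $I_{\mathfrak p}$ is generated by a regular sequence. The sum $\sum_{i<m}f_i$ defines a deformation of $R_{\mathfrak p}$ over $k[V]/\fn^m$, which is flat because the relations lift. Its ideal is generated by lifts of the regular sequence. Lifting these once more gives a flat extension over $k[V]/\fn^{m+1}$. By flatness, the generators $\sum_{i<m}f_i$ lift to generators of the new ideal, and the relations $\sum_{i<m}r_i$ lift to relations among them. The terms of degree $m$ in these lifts are a local solution.

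It follows that $o_m\in T\otimes k[V]_m$. By \eqref{AR} there is a solution in $J^cM\otimes k[V]_m$, and the Reynolds operator makes it invariant. This completes the induction.

Next we algebraize. The ring $C=(S\otimes k[V])^H$ is finitely generated and graded by the degree in $V$. The invariants of $M\otimes k[V]$ and $M'\otimes k[V]$ are finite graded $C$-modules. After choosing presentations of these modules, \eqref{series} becomes a solution of a finite system of polynomial equations in the completion of $C$ along $C_{>0}$. By Artin--Popescu approximation \cite[Tag 0AH5]{St}, this solution agrees modulo $C_{>0}^2$ with a solution over an \'etale $C$-algebra $C'$ satisfying $C'/C_{>0}C'=C/C_{>0}$.

The algebra $S'=(S\otimes k[V])\otimes_CC'$ is \'etale over $S\otimes k[V]$, and the two agree modulo $\fn^2$. Over $S'$ we now have equivariant maps $f,r$ with $fr=0$, congruent to $f_0+f_1$ and $r_0+r_1$ modulo $\fn^2$. Let $B=\operatorname{coker}f$, so that $B/\fn B=R$. Since the relations lift, $\Tor_1^{k[V]}(B,k)=0$. Hence $s:\Spec B\to V$ is flat along $\Spec R$.

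Finally, let $u\in U$, and let $e$ be the rank of $I/I^2$ at $u$. By flatness, $\Spec B$ has codimension $e$ in the smooth scheme $\Spec S'$ at $u$. The derivative of $f$ at $u$ in the directions of $V$ is the natural map $V\to\Hom_S(I,k(u))$. This map has rank $e$, because $V$ generates $\ker L$ at $u$ and $I/I^2$ is free there. By the Jacobian criterion, $\Spec B$ is smooth at $u$.
\end{proof}

\begin{corollary}\label{positive}
Let $Y$ be an lci variety with enough locally free sheaves. Then $\Db(Y)\cong\Dsg^G(Z)$, where $Z$ is a hypersurface in a smooth variety with a locally reductive action of $G=\GL_m\times k^\times$. If $Y$ is quasi-projective, one can take $G=k^\times$, with $Z$ a hypersurface in a vector bundle and the action given by dilation.
\end{corollary}
\begin{proof}
By the theorem of Totaro and Gross \cite{To}, \cite{Gr}, we have $Y=[U/\GL_m]$ with $U$ quasi-affine. Embed $U$ equivariantly as an open subscheme of an affine scheme $\Spec R$, and apply Proposition \ref{deform}. After multiplying $\Spec B$ and $V$ by a line, we have $V\neq0$. Remove from $\Spec B$ the singular locus, the set $\Spec R\setminus U$, and the closed set of points with infinite stabilizer. Let $X$ be the connected component of what remains that contains $U$. Theorem \ref{isik} applies to $s:X\to V$. Each stabilizer on $Z$ lies in the product of a finite group with $k^\times$, so it is reductive.

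If $Y$ is quasi-projective, take instead $H=k^\times$. Let $R$ be the homogeneous coordinate ring of a projective closure of $Y$, and $U$ the punctured cone over $Y$. Shrink $X$ further to the locus where the lifts to $B$ of the homogeneous coordinates do not all vanish. Then $X/k^\times$ is a smooth quasi-projective variety, and $s$ descends to a regular section of a vector bundle with zero scheme $Y$. Apply Theorem \ref{isik} with the trivial group.
\end{proof}

\section{Gorenstein Cones}\label{cones}

A \emph{cone} over a scheme $X$ is a scheme $Z=\mathbf{Spec}_X\cA$ with its $k^\times$-action, where $\cA=\bigoplus_{i\geq0}\cA_i$ is finitely generated and $\cA_0=\cO_X$. We put $\PP(Z)=[(Z\setminus X)/k^\times]$. Suppose that $X$ is a smooth variety and $Z$ is Gorenstein. Then $R\cH om_Z(\cO_X,\cO_Z)$ is a shifted line bundle on $X$, placed in a single internal degree $a(Z)$. We call the cone \emph{Calabi--Yau} if $a(Z)=0$.

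For affine $X$, the decompositions below are due to Orlov \cite{Or} and Burke--Stevenson \cite{BuS}. We repeat Orlov's argument to cover an arbitrary base.

\begin{proposition}\label{orlov}
Let $Z$ be a Gorenstein cone over a smooth variety $X$. If $a(Z)=0$, then $\Dsg^{k^\times}(Z)\cong\Db(\PP(Z))$. If $a(Z)=1$, then
\[
\Dsg^{k^\times}(Z)=\langle\Db(X),\Db(\PP(Z))\rangle,
\]
and the first component is admissible.
\end{proposition}
\begin{proof}
Let $\cD$ be the bounded derived category of coherent graded $\cA$-modules. Let $\cD_{\geq m}$ and $\cS_m\cong\Db(X)$ consist of the objects whose cohomology lies in internal degrees $\geq m$ and in internal degree $m$, respectively. Let $\cP_m$ consist of the objects $F\otimes_{\cO_X}\cA(-m)$ with $F\in\Db(X)$. These are perfect because $X$ is smooth. We write $\cS_{<m}$, $\cP_{<m}$ and so on for the triangulated subcategories generated by the indicated pieces. Then
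\[
\cD=\langle\cS_{<m},\cD_{\geq m}\rangle=\langle\cD_{\geq m},\cP_{<m}\rangle .
\]
The first decomposition is truncation in the internal degree. The second is obtained by repeatedly replacing $M$ with the cone of $M_i\otimes\cA(-i)\to M$, where $i$ is the lowest internal degree of $M$. This step removes the lowest internal degree of $M\otimes_\cA\cO_X$ and keeps the others. So the $\cP_i$ generate the perfect complexes. The $\cS_i$ generate the complexes supported on $X$.

Put $a=a(Z)$. The duality $M\mapsto M^\vee$ of $\cD$ sends $\cP_i$ to $\cP_{-i}$ and $\cS_i$ to $\cS_{a-i}$. Dualizing the two decompositions for $m=1$ gives
\[
\cD=\langle\cN,\cS_{\geq a}\rangle=\langle\cP_{\geq0},\cN\rangle,\qquad \cN=(\cD_{\geq1})^\vee .
\]
Let $\cW_m=\cD_{\geq m}\cap\cN$. Since $\cP_{\geq0}\subset\cD_{\geq0}$ and $\cS_{\geq a}\subset\cD_{\geq a}$, we get
\[
\cD=\langle\cP_{\geq0},\cW_0,\cP_{<0}\rangle=\langle\cS_{<a},\cW_a,\cS_{\geq a}\rangle .
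\]
Hence $\cW_0\cong\Dsg^{k^\times}(Z)$ and $\cW_a\cong\Db(\PP(Z))$, which settles the case $a=0$.

If $a=1$, then $\cS_0\subset\cW_0$, so $\cW_0=\langle\cS_0,\cW_1\rangle$. The duality $M\mapsto M^\vee(1)$ preserves both $\cW_0$ and $\cS_0$. So the inclusion of $\cS_0$ has a right adjoint as well as a left adjoint.
\end{proof}

The next construction is the homogeneous coordinate ring of the embedding of Casnati and Ekedahl \cite{CE}.

\begin{proposition}\label{cover}
Let $f:Y\to X$ be a finite surjective morphism of degree at least $2$ from a Gorenstein variety to a smooth variety. There is an integral Gorenstein cone $Z$ over $X$ with $a(Z)=1$ and $\PP(Z)=Y$.
\end{proposition}
\begin{proof}
The map $f$ is flat, and $\omega=f^!\cO_X$ is a line bundle with $f_*\omega=(f_*\cO_Y)^\vee$. Define a subalgebra $\cA$ of $\bigoplus_{i\geq0}f_*\omega^i$ by
\[
\cA_0=\cO_X,\qquad \cA_1=\{\tau\in f_*\omega:\tau(1)=0\},\qquad \cA_i=f_*\omega^i\quad(i\geq2).
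\]
It is a sheaf of domains, and the other assertions can be checked locally on $X$.

Let $R$ be the algebra of a fibre of $f$. The elements of $R^*$ that do not generate it over $R$ form a finite union of hyperplanes, namely the annihilators of the one-dimensional ideals. As $\dim R\geq2$, the line $k\cdot1$ is not an ideal. So locally on $X$ there is a section $\tau$ of $\cA_1$ which generates $\omega$. Write $t$ for $\tau$ regarded as an element of $\cA$. Then
\[
\cA=\cO_X\oplus(\ker\tau)\,t\oplus f_*\cO_Y\,t^2\oplus\cdots\subset f_*\cO_Y[t],
\]
and
\[
\cA/t\cA=\cO_X\oplus(\ker\tau/\cO_X)\oplus(f_*\cO_Y/\ker\tau).
\]
The form $\tau(xy)$ on $f_*\cO_Y$ is nondegenerate, and $\ker\tau$ is the orthogonal of the isotropic vector $1$. So multiplication on $\cA/t\cA$ gives a perfect pairing with values in the line bundle in degree $2$. Thus $\cA/t\cA$ is Gorenstein with $a=2$. Since $t$ is a nonzerodivisor of degree $1$, the algebra $\cA$ is finitely generated and Gorenstein with $a=1$. Finally, $t$ vanishes only on $X$ and $\cA[t^{-1}]=f_*\cO_Y[t^{\pm1}]$, so $\PP(Z)=Y$.
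\end{proof}

\begin{remark}\label{all}
By Noether normalization, the proposition applies to every affine or projective Gorenstein variety $Y$ of positive dimension. Give the coordinate of $\mathbb A^1$ degree $1$. Then $Z\times\mathbb A^1$ is a Calabi--Yau cone on which $k^\times$ acts freely outside $X$. So $Y'=\PP(Z\times\mathbb A^1)$ is a variety satisfying \eqref{star}. It contains the $k^\times$-torsor $Z\setminus X$ over $Y$ as an open set. Hence every singularity of a Gorenstein variety occurs, up to a smooth factor of dimension one, on a variety satisfying \eqref{star}.
\end{remark}

\section{The Converse and the Main Theorem}\label{converse}

Let $Y$ be a variety of dimension $n$, and let $k_y$ denote the skyscraper sheaf at $y\in Y$. We keep the notation of section \ref{setup}. In this section, ``perfect'' and ``support'' refer to $Y$ when applied to objects of $\Db(Y)$.

\begin{proposition}\label{gor}
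Suppose that $\Dsg^G(Z)=\langle\cE,\Db(Y)\rangle$, where $\cE$ is admissible and generated by a possibly empty exceptional collection. Then $Z$ and $Y$ are Gorenstein. If $\cE=0$, then every $K_V$ is a perfect complex on $Y$ with proper support.
\end{proposition}
\begin{proof}
Call an object $P$ \emph{finite} if $\Hom^*(P,N)$ and $\Hom^*(N,P)$ are finite-dimensional for all $N$. Objects of $\cE$ are finite, because the inclusion of $\cE$ has both adjoints. It follows that for any two objects $M,N$ we have
\begin{equation}\label{below}
\Hom^i(M,N)=0\quad\text{for } i\ll0,
\end{equation}
since this holds in $\Db(Y)$.

Fix a closed orbit and a representation $V$. Take the triangle $P\to K_V\to E$ with $P\in\Db(Y)$ and $E\in\cE$. Suppose that $\Supp P$ is not proper. By taking a curve through a boundary point of a compactification, we find a closed integral affine curve $C\subset\Supp P$. Let $\phi\in\End(\cO_C)$ be a nonconstant function. For some $i$, the $\cO(C)$-module $\Hom^i(P,\cO_C)$ is nonzero at the generic point of $C$, so it is not torsion over $k[\phi]$. But in the exact sequence
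\[
\Hom^i(K_V,\cO_C)\to\Hom^i(P,\cO_C)\to\Hom^{i+1}(E,\cO_C)
\]
both outer terms are torsion, by Lemma \ref{local}(a) and the finiteness of $E$. So $\Supp P$ is proper.

Hence each $\Hom^i(K_V,N)$ is finite-dimensional. By Lemma \ref{local}(b), $Z$ is Gorenstein along all closed orbits, and therefore everywhere. Lemma \ref{local}(d) together with \eqref{below} now shows that every $K_V$ is finite. Then $P$ is finite too. In particular $\Hom^*(P,k_y)$ is finite-dimensional for all $y$, so $P$ is perfect.

Given $y\in Y$, choose the closed orbit inside $\Sing k_y$. By Lemma \ref{local}(c) and \eqref{mult}, we can choose $V$ so that $\Hom^*(k_y,K_V)=\Hom^*(k_y,P)$ is nonzero. Since $P$ is perfect, this finite-dimensional space is $\Ext^*(k_y,\cO_Y)\otimes_k\mathrm H^*(P\otimes k_y)$. So $\Ext^*(k_y,\cO_Y)$ is finite-dimensional, and $Y$ is Gorenstein at $y$.
\end{proof}

Until Theorem \ref{main}, we fix an equivalence \eqref{star} and use it to identify the two categories. We also fix a singular point $z\in Z$ with closed orbit, and put $\Lambda^i=\sExt^i(k,k)$. By Proposition \ref{gor} and \eqref{mult}, every irreducible representation of $H$ has finite multiplicity in $\Lambda=\bigoplus_i\Lambda^i$. In particular $\Lambda^{H^\circ}$ is finite-dimensional, where $H^\circ$ is the identity component of $H$.

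To determine $H^\circ$, we need the following lemma.

\begin{lemma}\label{hartogs}
Let $\Spec B$ be smooth of pure dimension at least $2$, and let $F$ be a free $B$-module. Let $e$ be a $k$-linear operator on $F$ such that $[b,e]$ has finite rank for every $b\in B$. Then there is a unique $B$-linear operator $e'$ such that $e-e'$ has finite rank.
\end{lemma}
\begin{proof}
By Noether normalization, $F$ is projective over a polynomial subring $k[x_1,x_2]\subset B$. An operator of finite rank commuting with $x_1$ has $k[x_1]$-torsion image, so it is zero. This gives uniqueness.

The operators of finite rank form the space $F\otimes_kF^*$, on which $[x_i,-]$ acts as $x_i\otimes1-1\otimes x_i^*$. The Koszul complex of these two operators is exact in the middle. Indeed, by passing to direct summands, it is enough to check this with the first factor replaced by a free $k[x_1,x_2]$-module. The two operators are then monic linear polynomials in $x_1$ and in $x_2$, and they form a regular sequence.

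Since $[x_1,[x_2,e]]=[x_2,[x_1,e]]$, there is therefore an operator $\rho$ of finite rank with $[x_i,\rho]=[x_i,e]$ for $i=1,2$. For $b\in B$, the operator $[b,e-\rho]$ has finite rank and commutes with $x_1$, so it vanishes.
\end{proof}

\begin{proposition}\label{rankone}
The group $H^\circ$ is isomorphic to $k^\times$ and is central in $H$.
\end{proposition}
\begin{proof}
The domain $U(\fl(A))$ embeds in $\Lambda$ in all large degrees. So it has no nonzero $H^\circ$-invariant of positive degree, since the powers of such an element would make $\Lambda^{H^\circ}$ infinite-dimensional. As $\fl(A)\neq0$, we get $H^\circ\neq1$. Suppose that $\dim H=1$, so that $H^\circ=k^\times$. If some $h\in H$ acted on $H^\circ$ by inversion, then $x\cdot h(x)$ would be such an invariant for any homogeneous weight vector $x\in\fl(A)$. So $H^\circ$ is central. It remains to exclude $\dim H\geq2$, which we now assume.

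\emph{Step 1: the degrees occupied by a perfect complex.} For a perfect complex $P$ on $Y$, put
\[
\sigma(P)=\{i:\Hom^i(P,k_y)\neq0\text{ for some }y\in Y\}.
\]
The minimal free models of the stalks of $P$ have their terms in the degrees $-\sigma(P)$. We need two properties.
\begin{enumerate}
\item[(i)] For each $N\in\Db(Y)$ there is a constant $c(N)$, independent of $P$, such that $\Hom^i(P,N)=0$ when $i$ has distance more than $c(N)$ from $\sigma(P)$.
\item[(ii)] There is an $M\in\Db(Y)$, independent of $P$, such that $\Hom^i(P,M)\neq0$ for all $i\in\sigma(P)$.
\end{enumerate}
Property (i) follows from the local-to-global spectral sequence. For (ii), choose a proper birational map $p:Y'\to Y$ with $Y'$ smooth and quasi-projective. For $y'\in Y'$, the sheaf $k_{y'}$ is a direct summand of the Koszul complex of $n$ hyperplane sections meeting transversally at $y'$. So each $k_y$ is a summand of an iterated extension of the objects $Rp_*\cO(-j)[j]$ with $0\leq j\leq n$. Let $M$ be the sum of these objects.

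Say that $P$ has a \emph{gap} if $\sigma(P)\cap[-n,n]=\emptyset$. Then $P^+=\tau_{\leq0}P$ and $P^-=\tau_{>0}P$ are perfect, with $\sigma(P^+)\subset(n,\infty)$ and $\sigma(P^-)\subset(-\infty,-n)$. If $Q$ also has a gap, then for degree reasons $\Hom(P^+,Q^-)=0$ and $\Hom^j(P^-,Q^+)=0$ for $j\geq0$. Hence $P=P^+\oplus P^-$, and the projector onto $P^+$ commutes with all morphisms between complexes with a gap.

\emph{Step 2: a projector almost compatible with tensor products.} Let $V$ be irreducible. By (ii) and \eqref{mult}, if $i\in\sigma(K_V)$ then $V$ occurs in the finite-dimensional representation $\sExt^i(k,M)$. So $\sigma(K_V)$ avoids any given bounded interval for almost all $V$, that is, for all but finitely many isomorphism classes. Let $e_V\in\End(K_V)$ be the projector onto $K_V^+$ if $K_V$ has a gap, and zero otherwise. By semisimplicity, this extends to a family $e_V$ that is natural in arbitrary finite-dimensional representations $V$.

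Let $W$ be a finite-dimensional representation of $G$. The endofunctor $-\otimes W$ of $\Dsg^G(Z)$ is adjoint to $-\otimes W^*$, and it sends $K_V$ to $K_{V\otimes W}$. If $P$ is a summand of $K_V$, then $P\otimes W$ is perfect, and
\[
\Hom^i(P\otimes W,M)=\Hom^i(P,M\otimes W^*).
\]
By (i) and (ii), $\sigma(P\otimes W)$ lies within distance $c(M\otimes W^*)$ of $\sigma(P)$. Applying this to $P=K_V^\pm$, we find that
\begin{equation}\label{almost}
e_{V\otimes W}=e_V\otimes1_W\quad\text{for almost all irreducible }V.
\end{equation}

\emph{Step 3: the projector is almost constant.} After pullback to $A$, the endomorphism $e_V$ becomes an element of $\Lambda^0\otimes\End V$, which acts on $\Lambda^0\otimes V$ from the left. By naturality, we obtain an operator $e$ on $F=\Lambda^0\otimes k[H]$, where $k[H]$ is the left regular representation. It commutes with right translations and with right multiplication by $\Lambda^0$.

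Any $b\in k[H]$ is the restriction of an element of a finite-dimensional subrepresentation $W\subset k[G]$. For an irreducible $V\subset k[H]$, multiplication $V\otimes W\to k[H]$ is $H$-equivariant. So \eqref{almost} shows that $[b,e]$ vanishes on $\Lambda^0\otimes V$ for almost all $V$. The isotypic components of $k[H]$ are finite-dimensional, so $[b,e]$ has finite rank.

Let $e'$ be the $k[H]$-linear operator given by Lemma \ref{hartogs}. Since $k[H]$-linear operators of finite rank vanish, $e'$ also commutes with right translations and with right multiplication by $\Lambda^0$. So $e'$ is left multiplication by an element $\epsilon\in\Lambda^0$. As $e-e'$ has finite rank, $e_V=\epsilon\otimes1$ for almost all irreducible $V$. In particular $\epsilon$ is idempotent.

\emph{Step 4: the contradiction.} For $|i|\gg0$, none of the finitely many excluded representations occurs in $\Lambda^i$. For $i\ll0$, property (i) gives $\Hom^i(K_V^+,K)=0$ for all the remaining $V$ at once. By \eqref{mult}, this says that $\Lambda^i\epsilon=0$ for $i\ll0$. So the cone $N$ of $1-\epsilon:k\to k$ in $\Dsg(A)$ satisfies $\sExt^i(N,k)=0$ for $i\ll0$. By Lemma \ref{local}(c), $N=0$, and hence $\epsilon=0$. The same argument with $K_V^-$ and $i\gg0$ gives $\epsilon=1$. This is impossible, because $A$ is singular and so $\Lambda^0\neq0$.
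\end{proof}

We can now speak of weights with respect to $H^\circ=k^\times$. Put $h=[H:H^\circ]$. An irreducible representation of $H$ has a single weight, and it occurs in the representation induced from that weight. So it has dimension at most $h$, and there are at most $h$ irreducible representations of each weight.

\begin{lemma}\label{growth}
Let $P$ be a nonzero direct summand of some $K_V$. Suppose that the weight $j$ part of $\sExt^*(k,P)$ has dimension bounded by a polynomial in $|j|$. Then $A$ is a complete intersection.
\end{lemma}
\begin{proof}
Since $\Hom(K_V,P)\neq0$, we have $z\in\Sing P$. By Lemma \ref{local}(c), there is a nonzero weight vector $x\in\sExt^i(k,P)$ with $i$ so large that $\Lambda^{\geq i}=\Ext_A^{\geq i}(k,k)$. Then $x$ lies in $V\otimes\Ext^*_A(k,k)$, which is free over the domain $U(\fl(A))$. So $u\mapsto xu$ embeds $U(\fl(A))$ in $\sExt^*(k,P)$.

Suppose that $\fl(A)$ contains $m$ independent weight vectors. The ordered monomials in them with exponents less than $q$ give $q^m$ independent elements of $\sExt^*(k,P)$, all with weights of size $O(q)$. The hypothesis therefore bounds $m$, and Theorem \ref{lie} applies.
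\end{proof}

Call a complete integral curve $C\subset Y$ \emph{$\omega$-trivial} if $\deg(\omega_Y|_C)=0$.

\begin{proposition}\label{zci}
The scheme $Z$ is lci at $z$ in each of the following cases:
\begin{enumerate}
\item[(a)] the character $\chi$ of Lemma \ref{local}(d) has infinite order;
\item[(b)] $z\in\Sing k_y$ for a point $y$ which lies on no $\omega$-trivial curve.
\end{enumerate}
\end{proposition}
\begin{proof}
As $K_V$ is perfect with proper support, Serre duality on $Y$ shows that the functor $\Hom(K_V,-)^*$ is represented by $K_V\otimes\omega_Y[n]$. Comparing with Lemma \ref{local}(d), we get
\begin{equation}\label{serre}
K_{V\otimes\chi}\cong K_V\otimes\omega_Y[n-d+1].
\end{equation}

(a) By \eqref{mult} and \eqref{serre}, the multiplicity of an irreducible $V\otimes\chi^j$ in $\Lambda$ is the dimension of $\Hom^*(K_V\otimes\omega_Y^j,K)$. This is $O(|j|^n)$, because the same bound holds for the cohomology of $F\otimes\omega_Y^{-j}$ for every coherent sheaf $F$ with proper support \cite[Proposition 1.31]{De}. Since $\chi$ has nonzero weight, there are only finitely many irreducible representations up to twisting by powers of $\chi$. So Lemma \ref{growth} applies to $P=K$.

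(b) By (a), we may assume that $\chi^m=1$ for some $m>0$. By \eqref{serre}, $K_V\otimes\omega_Y^m$ is isomorphic to a shift of $K_V$. Both complexes are bounded, so in fact $K_V\otimes\omega_Y^m\cong K_V$. A complete integral curve $C\subset\Supp K_V$ lies in the support of a cohomology sheaf $F$ of $K_V$, and $F\otimes\omega_Y^m\cong F$. Pull $F$ back to the normalization of $C$, divide by torsion and compare degrees. This shows that $C$ is $\omega$-trivial.

As $\Supp K_V$ is proper, the point $y$ is either outside it or isolated in it. So $K_V=P_V\oplus P_V'$, where $\Supp P_V\subset\{y\}$ and $y\notin\Supp P_V'$.

Let $V$ be irreducible. Since $H^\circ$ acts trivially on $\End V$, we have
\[
\dim\Hom^j(P_V,P_V)\leq\dim(\Lambda^j\otimes\End V)^H\leq h^2\dim(\Lambda^j)^{H^\circ}.
\]
The left side is the length of the $j$th cohomology sheaf of the complex $P_V^\vee\otimes P_V$ on $Y$. We compute $\Hom(P_V^\vee\otimes P_V,k_y)$ from a minimal free model, and bound it using these cohomology sheaves. The result is
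\[
\sum_i\big(\dim\Hom^i(P_V,k_y)\big)^2\leq h^2\sum_j\dim(\Lambda^j)^{H^\circ}\cdot\dim\Ext^j_Y(k_y,k_y).
\]
The right side is finite and independent of $V$. So the dimension of $\Hom^*(K_V,k_y)=\Hom^*(P_V,k_y)$ is bounded independently of $V$. By \eqref{mult}, the weight spaces of $\sExt^*(k,k_y)$ have bounded dimension.

Since $z\in\Sing k_y$, some $P_V$ is nonzero. It is an iterated extension of shifts of $k_y$, so the weight spaces of $\sExt^*(k,P_V)$ also have bounded dimension. Now apply Lemma \ref{growth}.
\end{proof}

It remains to pass from $Z$ back to $Y$.

\begin{proposition}\label{yci}
If $Z$ is lci along every closed orbit in $\Sing k_y$, then $Y$ is lci at $y$.
\end{proposition}
\begin{proof}
Let $N\in\Db(\cZ)$ represent $k_y$. The non-lci locus of $Z$ is closed and invariant, so it is disjoint from $\Sing N$. Cover $\Sing N$ by finitely many affine open sets $\Spec B_\alpha\subset Z$, where each $B_\alpha$ is the quotient of a smooth algebra by a regular sequence.

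The cohomology operators of such a ring act centrally on its derived category. They make the Ext groups between two finite modules into a finite module over a polynomial ring $B_\alpha[\xi_1,\dots,\xi_c]$; see \cite{Gu}, \cite{AS}. The same follows for bounded complexes by d\'evissage. So the $k$-algebra $\Ext^*_{B_\alpha}(N,N)$ has finite Gelfand--Kirillov dimension. As the $B_\alpha$ are Gorenstein, there is an $i_0>0$ such that these algebras agree with $\Hom^*_{\Dsg(B_\alpha)}(N,N)$ in degrees $\geq i_0$.

Let $\fl$ be the part of $\fl(\cO_{Y,y})$ in degrees $\geq i_0$. The domain $U(\fl)$ is a subalgebra of $\Hom^*(k_y,k_y)$, so restriction gives homomorphisms
\[
U(\fl)\to k\oplus\Ext^{\geq i_0}_{B_\alpha}(N,N).
\]
By Lemma \ref{homs}, the product of their kernels is nilpotent. Hence one of them is injective, and $U(\fl)$ has finite Gelfand--Kirillov dimension. By the Poincar\'e--Birkhoff--Witt theorem, $\fl$ is finite-dimensional. Then so is $\fl(\cO_{Y,y})$, and Theorem \ref{lie} finishes the proof.
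\end{proof}

Corollary \ref{positive} gives the first part of the following theorem. Propositions \ref{gor}, \ref{zci}(b) and \ref{yci} give the second.

\begin{theorem}\label{main}
Let $Y$ be a variety.
\begin{enumerate}
\item If $Y$ is lci and has enough locally free sheaves, then $\Db(Y)\cong\Dsg^G(Z)$ for a locally reductive action on a hypersurface $Z$ in a smooth variety. If $Y$ is quasi-projective, one can take $G=k^\times$.
\item If $\Db(Y)\cong\Dsg^G(Z)$ for a locally reductive action on any scheme $Z$, then $Y$ is Gorenstein, and $Y$ is lci at every point which lies on no $\omega$-trivial curve.
\end{enumerate}
In particular, if $Y$ is affine, or projective with ample or anti-ample canonical class, then such an equivalence exists if and only if $Y$ is lci.
\end{theorem}

When an exceptional collection is allowed, only the Gorenstein condition remains.

\begin{theorem}\label{gorthm}
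A projective variety $Y$ of dimension $n\geq1$ is Gorenstein if and only if
\[
\Dsg^G(Z)=\langle\cE,\Db(Y)\rangle
\]
for some locally reductive action, with $\cE$ admissible and generated by an exceptional collection. In that case one can take $G=k^\times$, $\cE\cong\Db(\PP^n)$, and $Z$ a variety of dimension $n+1$.
\end{theorem}
\begin{proof}
If the decomposition exists, then $Y$ is Gorenstein by Proposition \ref{gor}. Conversely, choose a finite surjection $Y\to\PP^n$ of degree at least $2$, and apply Propositions \ref{cover} and \ref{orlov}.
\end{proof}

For dilation actions, the constructions of Isik and Orlov account for all varieties that satisfy \eqref{star}.

\begin{theorem}\label{conethm}
Let $Y$ be a quasi-projective variety. There is a cone $Z$ over some scheme with $\Db(Y)\cong\Dsg^{k^\times}(Z)$ if and only if either $Y$ is lci, or $\Db(Y)\cong\Db(\PP(Z'))$ for a Calabi--Yau cone $Z'$ over a smooth variety.
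\end{theorem}
\begin{proof}
Both conditions are sufficient, by Corollary \ref{positive} and Proposition \ref{orlov}. Conversely, let $Z$ be such a cone, over a scheme $X$. It is Gorenstein by Proposition \ref{gor}, and its closed orbits are the points of $X$.

For $z\in X$, the degree $0$ part of a minimal graded free resolution of $k$ over $\cA_z$ is a minimal free resolution over $\cO_{X,z}$. So $\Ext^*_{\cO_{X,z}}(k,k)$ is the weight $0$ part of $\Ext^*_A(k,k)$, which is finite-dimensional. Thus $X$ is smooth. Since $\Db(Y)$ has no nontrivial orthogonal decomposition, only one connected component of $Z$ is singular, and we discard the others.

If $a(Z)=0$, then $\Db(Y)\cong\Db(\PP(Z))$ by Proposition \ref{orlov}. Otherwise, at each point of $X$ the character $\chi$ has weight $\pm a(Z)\neq0$. Then $Y$ is lci by Propositions \ref{zci}(a) and \ref{yci}.
\end{proof}

\begin{remark}
For quasi-projective $Y$, one case is left undecided. Suppose that $Y$ is Gorenstein, that all its non-lci points lie on $\omega$-trivial curves, and that it satisfies neither condition of Theorem \ref{conethm}. We do not know whether \eqref{star} can then hold for an action other than the dilation of a cone. Actions having a closed orbit with non-reductive stabilizer are not treated here.
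\end{remark}

\end{document}
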